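\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Max}{M_{\max}}
\newcommand{\sopt}{s_{\mathrm{opt}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}

\title{Faster Exact Robust Classification of Bichromatic Point Sets in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
  We are given $n$ red and blue points in the plane and an integer $k$.
  Among the lines that misclassify at most $k$ points, we want one whose
  farthest misclassified point is as close as possible. Glazenburg, van
  Kreveld, and Staals solved this problem in $O(nk+n\log n)$ time. They asked
  whether it can be solved in $O((n+k^2)\log n)$ time, which is what Chan's
  algorithm needs just to test if a line with at most $k$ outliers exists. We
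  show that it can, with a randomized algorithm that runs in expected
  $O(n\log n+k^2\log(2n/k))$ time. This is optimal for $k\le\sqrt n$. A
  deterministic version is slower by at most a logarithmic factor.
\end{abstract}

\section{Introduction}

A basic task in classification is to separate a set $R$ of red training
points from a set $B$ of blue ones by a hyperplane. On noisy data this is
usually impossible, and one has to decide which mistakes to accept. A
classifier with few outliers may have one very far on the wrong side, and a
classifier that keeps all outliers close may have a great many. Glazenburg,
van Kreveld, and Staals~\cite{GKS} proposed to control both quantities: fix a
budget for the number of outliers, and within that budget minimize the
distance to the farthest one. We study the complexity of this problem in the
plane.

\subparagraph{The goal.} A \emph{separator} is a line with a red side and a
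blue side. It \emph{misclassifies} the red points strictly on its blue side
and the blue points strictly on its red side. The \emph{error} $\Max(s)$ of a
separator $s$ is the largest Euclidean distance from $s$ to a misclassified
point, or zero if there is none. A separator is \emph{valid} if it
misclassifies at most $k$ points, and $S_k(B\cup R)$ is the set of valid
separators. The problem, named in~\cite{GKS}, is:
\begin{description}
\item[$k$-mis MinMax:] compute a separator $\sopt\in S_k(B\cup R)$ of minimum
  error, or report that $S_k(B\cup R)$ is empty.
\end{description}

\subparagraph{Related Work.} Deciding if a valid separator exists is an
instance of linear programming with $k$ violations. Everett, Robert, and van
Kreveld~\cite{ERK} solve it in $O(nk+n\log n)$ time,
Matou\v{s}ek~\cite{Mat95} in $O(n\log n+k^3\log^2n)$ time, and
Chan~\cite{Chan05} in expected $O((n+k^2)\log n)$ time. Chan and
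Tsakalidis~\cite{CT} made the last bound deterministic. Without a budget, that
is, for $k=n$, Aronov et al.~\cite{Aronov} minimize the error in $O(n\log n)$
time. Har-Peled and Koltun~\cite{HK} treat both measures in higher dimensions.

For the combined problem, Glazenburg et al.~\cite[Theorem~3]{GKS} give three
exact algorithms, with running times
\begin{itemize}
\item $O(nk+n\log n)$,
\item $O((n+|S_k(B\cup R)|+k^3)\log^2n)$, where $|S_k(B\cup R)|$ is the
  complexity of the set of valid separators in the dual plane, and
\item $O((k^{4/3}n^{2/3}+n+k^2)\log n)$, if $k$ is the smallest budget that
  admits a valid separator.
\end{itemize}
They also compute a $(1+\eps)$-approximation in
$O(\eps^{-1/2}(n+k^2)\log n)$ time, and their first open problem is whether an
exact solution can be found in $O((n+k^2)\log n)$ time. We know of no later
improvement. All three exact algorithms construct $S_k(B\cup R)$, and no such
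algorithm can meet this bound: as they observe, T\'oth's
construction~\cite{Toth} gives sets $S_k(B\cup R)$ of complexity
$ne^{\Omega(\sqrt{\log k})}$. The best upper bounds on this complexity, due to
Chan~\cite{Chan10}, are larger still.

\subparagraph{Results.} We answer the question affirmatively, using
randomization. Throughout the paper, let $t=\min\{k,\lceil n/k\rceil\}$. In
Section~\ref{sec:exact} we prove:

\begin{restatable}{theorem}{mainTheorem}
  \label{thm:main}
  For $n$ red and blue points in general position in $\R^2$ and any integer
  $1\le k\le n$, the $k$-mis MinMax problem can be solved exactly in
  \begin{itemize}
  \item expected $O(n\log n+k^2\log(2n/k))$ time, or
  \item deterministic $O(n\log n+(n+k^2)\log^2 2t)$ time.
  \end{itemize}
\end{restatable}

The first bound is $O((n+k^2)\log n)$. For every $k$ it is at least as good as
each of the three exact bounds above, and as the bound for the approximation.
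At $k=\sqrt n$, for example, the time drops from $O(n^{3/2})$ to $O(n\log n)$.
The deterministic bound is both $O((n+k^2)\log^2n)$ and $O(nk+n\log n)$.

The difficulty is that the error is not convex. In the dual plane, the
separators of error at most $\delta$ lie between two curves made of up to $n$
hyperbolic arcs, and one line may cross these curves $\Theta(n)$ times. Our
main observation is that such oscillation forces outliers. Restrict the slopes
to $[-1,1]$, and rotate a separator about a red point. Its distance to a
misclassified blue point then changes monotonically, unless that point is
misclassified for \emph{all} slopes in the range. A valid separator can afford
only $k$ points of the latter kind. We deduce that only $O(n+k^2)$ crossings
matter in total (Lemmas~\ref{lem:monotone} and~\ref{lem:count}).

The other ingredients are known. We follow the approximation algorithm
of~\cite{GKS} in shifting the two envelopes by $\delta$ and looking for a
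leftmost valid point between them. We follow Chan in counting the outliers of
each color along curves of the other color~\cite{Chan05}, and in passing from
decision to optimization through a random order~\cite{Chan99}.

In Section~\ref{sec:lower} we show that the first bound is optimal for
$k\le\sqrt n$:

\begin{restatable}{theorem}{lowerTheorem}
  \label{thm:lower}
  For $1\le k\le n/4$, deciding if $\Max(\sopt)$ exceeds a given value takes
  $\Omega(n\log n)$ time in the algebraic computation tree model. The same
  holds for the expected time of randomized algorithms that never err.
\end{restatable}

For $k=\Theta(n)$, testing if a valid separator exists amounts to finding a
deepest point in an arrangement of halfplanes. That problem is
3SUM-hard~\cite{GO}. Although the 3SUM hypothesis has been refuted~\cite{AV},
the problem still needs $n^{2-o(1)}$ time under a hypothesis on detecting
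arithmetic progressions~\cite{Fischer}. We therefore do not expect that the
exponent of $k$ can be lowered.

\subparagraph{Open Problems.} The ideal result would be a deterministic
$O(n\log n+k^2)$ time algorithm, and we fall short of it in two ways. Can the
first bound of Theorem~\ref{thm:main} be achieved without randomization? And
can the factor $\log(2n/k)$ be removed? We do not know how to remove it even
for testing if a valid separator exists.

\section{Preliminaries}

\subparagraph{General definitions.} We work in the real RAM, where roots of
constant-degree polynomials can be found and compared in constant time. As
in~\cite{GKS}, general position means that no two points share a coordinate
and no three are collinear. If some separator misclassifies nothing, linear
programming finds one in $O(n)$ time~\cite{Meg84}. So we assume that there is
none. In particular, both colors occur.

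We process four copies of the input, rotated by multiples of $90^\circ$. Every
separator has, in one of them, a slope in $[-1,1]$ and its blue side on top.
We describe the computation for one copy and consider only such separators.

Duality maps a point $(a,b)$ to the line $y=ax-b$, and the separator $y=mx+c$
to the point $(m,-c)$. Until Section~\ref{sec:lower} we work in the dual strip
$-1\le x\le1$, and regard lines as functions of $x$. A point misclassifies the
red lines strictly below it and the blue lines strictly above it. No three
lines are concurrent.

Let $L$ be the lower envelope of the red lines and $U$ the upper envelope of
the blue lines, both clipped to the strip. They can be computed in
$O(n\log n)$ time. Since every point misclassifies some line, $U>L$
everywhere, and
\begin{equation}
  \label{eq:error}
  \Max(x,y)=\frac{\max\{U(x)-y,\ y-L(x)\}}{\sqrt{1+x^2}}>0 .
\end{equation}
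The two terms in the maximum are equal on the \emph{MinMax curve} $(L+U)/2$.
The vertical lines through the vertices of $L$ and $U$ are called
\emph{walls}. There are at most $n$ walls, and they cut the strip into
\emph{slabs}, in each of which $L$ and $U$ are linear.

\subparagraph{Valid separators.} A point is \emph{$K$-shallow} if at most $K$
red lines lie strictly below it and at most $K$ blue lines lie strictly above
it. Valid points are $k$-shallow. Choose $Y$ such that $|\ell(x)|<Y$ for all
lines $\ell$ and all $x\in[-1,1]$, and let $Q=[-1,1]\times[-Y,Y]$. All errors
in $Q$ are less than $2Y$. A point above or below all lines can be moved
vertically towards them, which decreases its error and keeps it valid. Hence
an optimal point satisfies $|y|<Y$.

\subparagraph{Cuttings.} A line \emph{crosses} a polygon if it meets its
interior. We use two standard results, both deterministic.

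\begin{lemma}[Matou\v{s}ek~\cite{Mat92}, Chan and Tsakalidis~\cite{CT}]
  \label{lem:shallow}
  Given at most $n$ lines and $1\le k\le n$, we can partition the $x$-axis
  into $O(n/k)$ intervals, and find a downward unbounded vertical trapezoid
  over each, with the following properties. The trapezoids cover all points
  that have at most $k$ lines strictly below them, and each trapezoid meets
  $O(k)$ lines. The trapezoids and their lists of lines can be computed in
  $O(n\log n)$ time.
\end{lemma}

(If there are only $O(k)$ lines, we take the whole plane as the only
trapezoid.)

\begin{lemma}[Chazelle~\cite{Chazelle}]
  \label{lem:cutting}
  Given $N$ lines and $1\le\rho\le N$, we can compute in $O(N\rho)$ time a
  tree of possibly unbounded triangles with the following properties. The root
  is the plane, and each internal node is subdivided by its $O(1)$ children.
  There are $O(\rho^2)$ leaves, each crossed by at most $N/\rho$ lines. Every
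  node stores the lines crossing it, and these lists have total size
  $O(N\rho)$.
\end{lemma}

\section{An exact algorithm for \texorpdfstring{$k$}{k}-mis MinMax}
\label{sec:exact}

Section~\ref{sub:geometry} contains the geometric facts behind the algorithm.
In Section~\ref{sub:cells} we cover the valid points by small cells. In
Section~\ref{sub:decision} we test if a cell contains a valid point of error
at most $\delta$, and in Section~\ref{sub:optimize} we use this test to find
$\sopt$.

\subsection{Geometric properties}
\label{sub:geometry}

For $\delta>0$, define the blue and the red \emph{$\delta$-curve} by
\[
  \gamma_B(x)=U(x)-\delta\sqrt{1+x^2},\qquad
  \gamma_R(x)=L(x)+\delta\sqrt{1+x^2}.
\]
By~\eqref{eq:error}, the points of error at most $\delta$ form the
\emph{$\delta$-region} $\{(x,y)\mid\gamma_B(x)\le y\le\gamma_R(x)\}$. We will
need the intersections of $\gamma_B$ with the red lines, and of $\gamma_R$
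with the blue lines. The two cases are symmetric under exchanging the colors
and reflecting in the $x$-axis, so we discuss the first.

Let $r$ be a red line, and consider an edge of $U$ with supporting line $b$.
We call the edge \emph{flat for $r$} if $b$ is strictly above $r$ throughout
the strip, that is, if $b(-1)>r(-1)$ and $b(1)>r(1)$. This notion does not
depend on $\delta$.

\begin{lemma}
  \label{lem:monotone}
  Let $r$ be a red line, let $\delta>0$, and consider $m$ consecutive edges of
  $U$, of which $f$ are flat for $r$. Over these edges, $r$ meets $\gamma_B$
  at most $2f+2$ times, and we can find the intersections in $O(f+\log 2m)$
  time.
\end{lemma}

\begin{proof}
  The supporting lines of two consecutive edges of $U$ cross inside the strip,
  and the left one has the smaller slope. So as we go through the edges from
  left to right, $b(-1)$ decreases and $b(1)$ increases. The edges with
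  $b(1)\le r(1)$ thus form a prefix, and those with $b(-1)\le r(-1)$ form a
  suffix. The remaining edges are the flat ones. Two binary searches locate
  these three ranges.

  Line $r$ meets $\gamma_B$ where the continuous function
  $\varphi(x)=(U(x)-r(x))/\sqrt{1+x^2}$ equals $\delta$. On one edge we have
  $b(x)-r(x)=\alpha x+\beta$, and
  \[
    \varphi'(x)=\frac{\alpha-\beta x}{(1+x^2)^{3/2}} .
  \]
  Suppose that the edge belongs to the prefix, so $\alpha+\beta\le0$, and let
  $x\in(-1,1)$ satisfy $\alpha x+\beta>0$. Subtracting the two inequalities
  gives $\alpha(x-1)>0$, so $\alpha<0$. It follows that
  $\alpha<-\alpha x<\beta\le-\alpha$. Hence $|\beta|\le|\alpha|$, and
  $\varphi'(x)<0$.

  Over the prefix, $\varphi$ is therefore strictly decreasing wherever it is
  positive. In particular, once it is at most $\delta$, it is below $\delta$
  for the rest of the prefix. So it equals $\delta$ at most once, and a binary
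  search finds this point. The suffix is symmetric under $x\mapsto-x$.
  Finally, over a flat edge we solve $\alpha x+\beta=\delta\sqrt{1+x^2}$
  directly. The right-hand side is strictly convex, so there are at most two
  solutions.
\end{proof}

A \emph{flat incidence} is a pair $(r,v)$, where $r$ is a red line, $v$ is a
vertex of $U$ with $|v_x|<1$, and the edge of $U$ immediately to the right of
$v$ is flat for $r$. Its \emph{location} is the point $(v_x,r(v_x))$. Flat
incidences between blue lines and vertices of $L$ are defined symmetrically.
The first part of the next lemma is the key to our bound. The second part is
known~\cite{Chan05,GKS}. We prove both by the sampling method of Clarkson and
Shor~\cite{CS}.

\begin{lemma}
  \label{lem:count}
  For $K\ge1$, there are $O(K^2)$ flat incidences with a $K$-shallow location,
  and there are $O(K^2)$ red-blue intersections that are $K$-shallow.
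\end{lemma}

\begin{proof}
  Sample every line independently with probability $q=1/(K+1)$, and let $c$ be
  the lower envelope of the sampled red lines. Consider the flat incidences
  $(r,v)$ with $r$ red and a $K$-shallow location. Such an incidence
  \emph{survives} if $r$ is sampled and no red line strictly below its
  location is sampled. This happens with probability at least
  $q(1-q)^K\ge q/e$, and then the location lies on $c$.

  We claim that at most $2K$ incidences survive. Suppose that one does, and
  let $p=(x,c(x))$ be its location. Let $(r,v)$ be any surviving incidence,
  and let $b$ support the edge of $U$ to the right of $v$. This edge is flat
  for $r$, and $r$ is in the sample, so
  \[
    b(x)>r(x)\ge c(x).
  \]
  Hence $b$ is strictly above $p$. As $p$ is $K$-shallow, there are at most
  $K$ choices for $b$. The line $b$ determines $v$, and at most two red lines
  pass through $(v_x,c(v_x))$. This proves the claim. Taking expectations, we
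  see that there are at most $2eK(K+1)$ incidences. Those with a blue line are
  symmetric.

  A $K$-shallow red-blue intersection survives if its two lines are sampled
  and no line that it misclassifies is. The probability is at least $(q/e)^2$.
  A surviving intersection lies on the concave chain $c$ and on the convex
  upper envelope of the sampled blue lines. These have at most two common
  points, so there are at most $2e^2(K+1)^2$ intersections.
\end{proof}

\subsection{Covering the valid regions}
\label{sub:cells}

Recall that $t=\min\{k,\lceil n/k\rceil\}$. This choice ensures that
\begin{equation}
  \label{eq:t}
  nk/t\le n+k^2\qquad\text{and}\qquad t^2\le2n .
\end{equation}
For a convex polygon $\tau$, let $H_\tau$ be the set of red and blue lines
crossing $\tau$. Let $d_\tau$ be the number of other lines that are
misclassified by the interior points of $\tau$.

\begin{lemma}
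  \label{lem:cells}
  In $O(n\log n+k^2)$ time we can compute $O(nk/t^2)$ closed convex polygons
  of constant complexity in $Q$, called \emph{cells}, such that
  \begin{enumerate}
  \item the cells have nonempty, pairwise disjoint interiors and consist of
    $O(k)$-shallow points,
  \item every valid point in the interior of $Q$ that lies on no line is
    contained in a cell, and
  \item every cell is crossed by at most $t$ lines and at most $t$ walls.
  \end{enumerate}
  For each cell $\tau$ we also obtain $H_\tau$, $d_\tau$, and the range of
  slabs that $\tau$ overlaps.
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:shallow} to the red lines and, upside down, to the blue
  lines. Merge the two partitions of the $x$-axis, and subdivide further at
  every $k$th wall. Over each of the $O(n/k)$ resulting intervals, intersect
  the red trapezoid, the blue trapezoid, and $Q$. This gives convex polygons
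  of constant complexity that cover all valid points of $Q$. Each polygon has
  a list of $O(k)$ lines, and its points classify all other lines correctly.
  So its points are $O(k)$-shallow.

  For a polygon $P$, take the lines in its list and the walls crossing it,
  $N=O(k)$ lines in all. If $N\le t$, we keep $P$ as it is. Otherwise we apply
  Lemma~\ref{lem:cutting} with $\rho=N/t$ and intersect the leaves with $P$.
  The cells are those resulting polygons that have a nonempty interior. This
  takes $O(k^2/t)$ time and gives $O(k^2/t^2)$ cells per polygon. In total we
  spend $O(n\log n+nk/t)$ time, which is within the bound by~\eqref{eq:t}.
  Properties 1 and 3 are immediate. A point as in property 2 has a
  neighborhood of valid points, so discarding polygons without interior does
  not uncover it.

  Finally, we go down each tree and maintain two counts for the current node:
  the lines of the list of $P$ that do not cross the node and are
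  misclassified in its interior, and the walls to its left. The counts of a
  child follow from those of its parent by scanning the parent's list. One
  more scan at each leaf yields $H_\tau$, $d_\tau$, and the range of slabs.
\end{proof}

For a point $p$ in a cell $\tau$, let $\red(p)$ be the number of red lines of
$H_\tau$ strictly below $p$, and $\blue(p)$ the number of blue lines of
$H_\tau$ strictly above $p$. Define
\[
  V_\tau=\{p\in\tau\mid d_\tau+\red(p)+\blue(p)\le k\}.
\]
This set is compact. In the interior of $\tau$ the sum is exactly the number
of misclassified lines, and on the boundary it is at least that number. So all
points of $V_\tau$ are valid. Let $\delta_\tau$ be the minimum error in
$V_\tau$, or $\infty$ if $V_\tau$ is empty.

\begin{lemma}
  \label{lem:cover}
  If a valid separator exists, then $\Max(\sopt)$ is the minimum of
  $\delta_\tau$ over all cells of the four copies.
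\end{lemma}

\begin{proof}
  The valid separators form a closed set, and the error is continuous and
  tends to infinity as a separator moves away from the input. So $\sopt$
  exists. It passes through at most two input points, and an arbitrarily small
  perturbation puts these strictly on their correct sides. Hence $\sopt$ is in
  the closure of the open set of valid separators that avoid all input points.
  By property 2, the interiors of the cells of the four copies are dense in
  this open set near $\sopt$. So for some cell $\tau$, the point dual to
  $\sopt$ is a limit of valid interior points of $\tau$, and thus lies in
  $V_\tau$.
\end{proof}

Let $X_\tau$ be the number of red-blue intersections in the interior of
$\tau$, and $F_\tau$ the number of flat incidences of either color located
there. Put $w_\tau=t+X_\tau+F_\tau$. Property 3 gives $w_\tau=O(t^2)$. By
property 1, Lemma~\ref{lem:count}, and~\eqref{eq:t},
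\begin{equation}
  \label{eq:work}
  \sum_\tau w_\tau=O(nk/t+k^2)=O(n+k^2).
\end{equation}

\subsection{Decision problem for a given \texorpdfstring{$\delta$}{delta}}
\label{sub:decision}

Fix a cell $\tau$ and a value $\delta>0$. The \emph{red curves} are
$\gamma_R$ and the red lines of $H_\tau$. The \emph{blue curves} are
$\gamma_B$ and the blue lines of $H_\tau$. A \emph{candidate} is an
intersection of a red curve and a blue curve in the interior of $\tau$.

\begin{lemma}
  \label{lem:candidate}
  If $V_\tau$ meets the $\delta$-region, then it does so on the boundary
  $\partial\tau$ or in a candidate.
\end{lemma}

\begin{proof}
  The intersection is compact, so it has a leftmost point $p$. Suppose that
  $p$ is in the interior of $\tau$ and on no red curve. Move $p$ slightly to
  the left along the upper envelope of the blue curves through $p$, or
  horizontally if there are none. No blue curve through $p$ gets strictly
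  above the moving point, and all other curves stay on the same side of it. So
  the point remains in $V_\tau$ and in the $\delta$-region, a contradiction.
  The case that $p$ is on no blue curve is symmetric.
\end{proof}

\begin{lemma}
  \label{lem:decision}
  In $O(w_\tau\log2t)$ time we can decide if $\delta_\tau\le\delta$, and if so
  report a point of $V_\tau$ of error at most $\delta$. In the same time we
  can decide if $\delta_\tau<\delta$.
\end{lemma}

\begin{proof}
  Over the $x$-range of $\tau$, each $\delta$-curve consists of $O(t)$
  hyperbolic arcs. We can evaluate the error of a point of $\tau$ in
  $O(\log2t)$ time by a binary search among the slabs. The procedure has four
  steps.
  \begin{enumerate}
  \item \emph{Test the boundary.} The curves meet $\partial\tau$ in $O(t)$
    points. Sort these and the corners of $\tau$ along $\partial\tau$. Compute
    $\red(\cdot)$ and $\blue(\cdot)$ at one of them directly, and update both
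    while walking around $\partial\tau$. Between consecutive points, the two
    counts and membership in the $\delta$-region are constant. So we can test
    all of $\partial\tau$.

  \item \emph{List the candidates.} There are four kinds.
    \begin{itemize}
    \item \emph{A red line and a blue line.} Two lines cross inside $\tau$ if
      and only if the endpoints of their chords alternate along
      $\partial\tau$. Walk along $\partial\tau$ and keep, for each color, the
      chords of which one endpoint has been seen, in order of appearance. At
      the second endpoint of a chord, remove it, and report the chords in the
      other list that appeared after it. This takes $O(t+X_\tau)$ time. (Only
      $O(t)$ pairs share an endpoint, and we discard them.)
    \item \emph{A red line $r$ and $\gamma_B$.} Apply
      Lemma~\ref{lem:monotone} to the edges of $U$ over the chord $r\cap\tau$.
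      Every flat edge among them, except possibly the first, starts at a
      vertex $v$ such that $(r,v)$ is a flat incidence located in the interior
      of $\tau$. Over all red lines we thus find $O(t+F_\tau)$ points, in
      $O(t\log2t+F_\tau)$ time.
    \item \emph{A blue line and $\gamma_R$.} This is symmetric.
    \item \emph{The curves $\gamma_R$ and $\gamma_B$.} In each slab, the
      equation $U(x)-L(x)=2\delta\sqrt{1+x^2}$ has at most two solutions.
    \end{itemize}

  \item \emph{Count the outliers.} For each blue curve $g$, sort its
    candidates and its points on $\partial\tau$ by $x$-coordinate. Every
    maximal part of $g$ in the interior of $\tau$ starts on $\partial\tau$,
    where $\red(\cdot)$ is known from step 1. Along this part, $\red(\cdot)$
    changes only where $g$ meets a red line, and all such points are in the
    sorted list. At each point of the list, we compare $g$ with the at most
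    two red lines through that point and update the count. This gives
    $\red(p)$ for every candidate $p$ on $g$. In the same way we obtain
    $\blue(p)$ by walking along the red curves. Every candidate lies on a
    curve of each color, so it receives both counts.

  \item \emph{Test the candidates.} For each candidate, check if it lies in
    $V_\tau$ and has error at most $\delta$.
  \end{enumerate}
  Correctness follows from Lemma~\ref{lem:candidate}. We handle
  $O(w_\tau)=O(t^2)$ points, and spend $O(\log2t)$ time per point on sorting
  and searching.

  To decide if $\delta_\tau<\delta$, we run the procedure on $\delta-\eta$ for
  an infinitesimal $\eta>0$. Every comparison is a semialgebraic condition of
  constant complexity on the parameter. Its outcome changes at only $O(1)$
  \emph{critical values}, so we can find its outcome just below $\delta$ in
  constant time.
\end{proof}

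Note that the procedure never intersects $\gamma_B$ with the blue lines, or
$\gamma_R$ with the red lines. Lemma~\ref{lem:count} gives no control over
those intersections.

\subsection{Finding an optimal separator}
\label{sub:optimize}

We first give a slow way to solve a single cell.

\begin{lemma}
  \label{lem:brute}
  We can compute $\delta_\tau$, and a point attaining it if it is finite, in
  $O(t^2)$ time.
\end{lemma}

\begin{proof}
  Take the lines of $H_\tau$, the walls crossing $\tau$, and the lines
  supporting the edges of $\tau$ and the edges of the MinMax curve over
  $\tau$. Construct the arrangement of these $O(t)$ lines in $O(t^2)$
  time~\cite{EOS}. A traversal gives the slab and the counts $\red(\cdot)$ and
  $\blue(\cdot)$ of every vertex in $\tau$.

  The set $V_\tau$ is a union of closed faces, edges, and vertices of the
  arrangement. On each of them the error is $h(x,y)/\sqrt{1+x^2}$ for some
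  affine function $h$. Let $\delta$ be the smallest error among its vertices.
  The concave function $h(x,y)-\delta\sqrt{1+x^2}$ is nonnegative at those
  vertices, and hence on their convex hull. So $\delta_\tau$ is attained at a
  vertex, and we try them all.
\end{proof}

\subparagraph{A randomized algorithm.} Compute the cells of all four copies,
and visit them in uniformly random order. Maintain a value $\delta$, which
initially exceeds all errors in the four boxes $Q$. At a cell $\tau$, test if
$\delta_\tau<\delta$ using Lemma~\ref{lem:decision}. If so, solve $\tau$ using
Lemma~\ref{lem:brute}, remember the solution, and set $\delta=\delta_\tau$. By
Lemma~\ref{lem:cover}, the last solution found is optimal, and if we find none
then there is no valid separator.

The bound on the cost of a test does not depend on $\delta$, so
by~\eqref{eq:work} all tests together take $O((n+k^2)\log2t)$ time. We solve
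the $i$th cell only if its optimum is strictly smaller than that of every
earlier cell, which has probability at most $1/i$. There are $O(n^2)$ cells,
so in expectation we solve $O(\log n)$ of them. By~\eqref{eq:t} this takes
$O(t^2\log n)=O(n\log n)$ time. Since $t\le2n/k$ and $t\le n$, the total
expected time is
\[
  O(n\log n+(n+k^2)\log2t)=O(n\log n+k^2\log(2n/k)).
\]

\subparagraph{A deterministic algorithm.} We solve every cell by parametric
search~\cite{Meg83} instead. One test with $\delta=2Y$ tells us if $V_\tau$ is
empty. If it is not, we simulate the procedure of Lemma~\ref{lem:decision}
just below the unknown value $\delta_\tau$. We maintain an interval
$(\delta_1,\delta_2]$ containing $\delta_\tau$, such that every comparison so
far has the same outcome throughout $(\delta_1,\delta_2)$. A new comparison is
resolved by running the test at its critical values. At the end, the answer of
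the procedure is constant on $(\delta_1,\delta_2)$, which forces
$\delta_2=\delta_\tau$. One more test at $\delta_2$ reports an optimal point.

The comparisons come in $O(1)$ stages. Each stage is a batch of independent
sorts of $O(w_\tau)$ items in total, or of $O(w_\tau)$ independent binary
searches in lists of length $O(t)$, or of $O(w_\tau)$ independent single
comparisons. The walks in steps 1 and 3 are of the last kind, since the change
of the counts at each point is determined locally. Cole's
technique~\cite{Cole} simulates such a stage with $O(\log2w_\tau)=O(\log2t)$
tests and $O(w_\tau\log2t)$ further time. So a cell takes $O(w_\tau\log^22t)$
time, and by~\eqref{eq:work} all cells take $O((n+k^2)\log^22t)$ time. This
completes the proof of our main result.

\mainTheorem*

\section{A lower bound}
\label{sec:lower}

We adapt the standard construction in which a large gap is hidden among points
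on a circle, see Lee and Wu~\cite{LW} and Aronov et al.~\cite{Aronov}. We
return to the primal plane, and assume that $n$ is sufficiently large and
$1\le k\le n/4$. Let $N=n-k$, and put
\[
  a=\cos\frac{\pi}{N},\qquad a'=\cos\frac{\pi}{N-1},\qquad
  \delta=\frac{a+a'}{2},\qquad\eta=\frac{a-a'}{4}.
\]
Fix $k$ blue points in general position within distance $\eta$ of the origin.
A \emph{configuration} is a placement of $N$ labeled red points on the unit
circle.

\begin{lemma}
  \label{lem:gap}
  If a configuration is sufficiently close to a regular $N$-gon, then
  $\Max(\sopt)>\delta$. If it is sufficiently close to a configuration with
  two coinciding points, then $\Max(\sopt)<\delta$.
\end{lemma}

\begin{proof}
  Consider a nearly regular configuration. If a separator classifies some blue
  point correctly, then its closed blue side comes within distance $\eta$ of
  the origin. It then misclassifies at least $0.4N>k$ red points. So a valid
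  separator misclassifies all $k$ blue points, and hence no red point. Its
  distance to the origin is then at least $a-o(1)$, where the $o(1)$ term
  vanishes as the configuration approaches the regular one. Its error is at
  least $a-\eta-o(1)>\delta$.

  If two red points coincide, then some open arc of length $2\pi/(N-1)$
  contains no red point. The line through its endpoints has distance $a'$ to
  the origin. With the origin on its red side, it misclassifies only the blue
  points, and has error at most $a'+\eta<\delta$. For nearby configurations we
  shift this line slightly outward.
\end{proof}

Consider a tree that uses arithmetic operations and sign tests, and decides
for inputs in general position whether $\Max(\sopt)>\delta$. For each of the
$(N-1)!$ cyclic orders of the labels, pick a nearly regular configuration with
that order as its \emph{representative}. Every test is the sign of a rational
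function. By choosing the representatives generically, we ensure that they are
in general position, and that a test vanishes on one of them only if it
vanishes identically on configurations. So each representative reaches a leaf
whose set of configurations is open.

Two representatives cannot lie in the same connected component of such a set.
Indeed, a path between them passes through a configuration with two coinciding
points. The leaf would then also be reached by a nearby configuration in
general position, for which the answer is different by Lemma~\ref{lem:gap}.

Ben-Or~\cite{BenOr} shows that the configurations reaching one leaf of depth
$h$ form at most $2^{O(h+N)}$ components. There are $2^{O(h)}$ leaves of depth
at most $h$, so at most $2^{O(h+N)}$ representatives reach them. Hence at
least half of the representatives reach depth $\Omega(N\log N)$. Averaging
over the representatives extends the bound to randomized algorithms that never
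err. We conclude:

\lowerTheorem*

\end{document}
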